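\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Exact Exponents for Sublinear Log-determinant Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chebyshev--Hutchinson method of Han, Malioutov and Shin approximates the
log-determinant of a well-conditioned $d\times d$ positive definite matrix $B$ in time
linear in its number $\|B\|_0$ of non-zero entries. We show that a polynomially small
part of the input suffices, and we determine the exact exponents. Let $k$ be the least
degree of a polynomial that approximates the logarithm to the required accuracy. Our
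algorithm runs in time $O(\|B\|_0\,d^{-1/\lceil k/2\rceil})$ on sparse rows and
$O(d^{2-2/k})$ on a dense array. Among non-adaptive algorithms it reads the optimal number
of rows up to a constant, and of entries up to logarithms. Among all algorithms it touches
the optimal number $\Theta(d^{1-1/k})$ of variables. For a general non-singular matrix $C$
stored by rows, its running time $O(\|C\|_0\,d^{-1/k})$ is optimal among all algorithms.
Finally, adaptive algorithms need $\widetilde\Omega(d^{2-4/k})$ entries, and this exponent
is attained for every matrix once the rough sizes of its entries are known.
\end{abstract}

\section{Introduction}

Evaluating a Gaussian likelihood requires the log-determinant of a covariance or precision
matrix, and in large models this matrix cannot be factorized. Han, Malioutov and Shin
\cite{hms} combined Chebyshev approximation with Hutchinson's trace estimator \cite{hutch}.
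For $B\in\mathbb R^{d\times d}$ with eigenvalues in $[\delta,1-\delta]$, their main theorem
gives relative error $\eps$ with probability $1-\zeta$ in time
\begin{equation}\label{eq:hms}
O\big(n\,\eps^{-2}\,\|B\|_0\log(2/\zeta)\big),\qquad
n=\Big\lceil \delta^{-1/2}\log\frac{2}{\eps\delta}\Big\rceil .
\end{equation}
For fixed $\delta,\eps,\zeta$ this is linear time, which no method that forms a full
matrix-vector product can improve. We ask exactly how much of the matrix has to be read.

\vspace{0.1in}
\noindent{\bf Contribution.}
We first replace the factor $\eps^{-2}$ in \eqref{eq:hms} by $d^{-1/n}$ for large $d$,
with no assumption on sparsity or eigenvectors (Theorem \ref{thm:time}). Our main results
give the optimal exponents. Fix $\delta$ and $\eps$, and let $k$ be the least degree of a
polynomial approximating $\log x$ on $[\delta,1-\delta]$ with error below $\eps$. For all
$\eps$ outside a discrete set, and $k\ge2$, we prove the following.

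\begin{center}
\begin{tabular}{llll}
\hline
Resource & Algorithms & Complexity & Theorem\\ \hline
variables of $B$ & all & $\Theta(d^{1-1/k})$ & \ref{thm:exact}\\
rows of $B$ & non-adaptive & $\Theta(d^{1-1/\lceil k/2\rceil})$ & \ref{thm:exact}\\
entries of $B$, and time & non-adaptive & $\widetilde\Theta(d^{2-2/k})$ & \ref{thm:exact}\\
time, sparse non-singular $C$ stored by rows & all & $\Theta(d^{1-1/k})$ & \ref{thm:general}\\
entries of $B$, given their rough sizes & all & $\widetilde\Theta(d^{2-4/k})$ & \ref{thm:entries}\\
\hline
\end{tabular}
\end{center}

The first four lower bounds come from one construction: two laws on small matrices that
have different log-determinants but agree \emph{exactly} on every linear test of rank less
than $k$. One case stays open. For adaptive entry queries with no information on sizes,
we only show that the exponent lies between $2-4/k$ and $2-2/k$.

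\vspace{0.1in}
\noindent{\bf Related work.}
Lanczos quadrature \cite{ucs}, sharper tail bounds \cite{ck}, deflation \cite{hpp,ch},
multilevel sampling \cite{ht} and preconditioning \cite{ct} reduce the number of
matrix-vector products in \eqref{eq:hms}. In particular, a constant number of probes is
known to suffice for large $d$. All these methods read the whole matrix. Edenhofer,
Hasegawa and Le Gall \cite{ehl} obtain time $s^{O(n)}\operatorname{polylog}d$ when every
row has at most $s$ non-zeros, which is sublinear only for $s\le d^{O(1/n)}$. Sublinear
algorithms are also known for graph spectra \cite{cksv,bkm}.

The closest work concerns moments. Cycle statistics estimate the $k$-th moment from
Gaussian sketches \cite{lnw} or independent samples \cite{kv} of size $d^{1-2/k}$, and
$2-4/k$ is the sketching exponent for even Schatten norms \cite{lnw,lw1}; see \cite{yang}
for recent progress on other Schatten norms. Khetan and Oh \cite{ko} estimate moments and
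spectral sums of incoherent matrices from random entries. They prove a lower bound with
exponent $2-4/k$ for Schatten norms under a fixed sampling pattern, and match it for $k=3$.
Our upper bounds do not need incoherence, and our entry lower bound allows arbitrary
adaptive queries.

Several of our tools are borrowed. Independent sketches between the factors of a product
appear in \cite{bcklwy}, and sparsifying the vector between factors appears in \cite{bggs}.
Entrywise sparsification is from \cite{am}. Moment matching is a standard route to lower
bounds for spectral sums \cite{chewi,dem}, as are direct sums of small hidden blocks
\cite{lw2}. Our adaptive lower bound uses Gaussian integration by parts in the manner of
Bansal and Sinha \cite{bs}, and a level-by-level martingale argument in the manner of
Girish, Tal and Wu \cite{gtw}.

\vspace{0.1in}
\noindent{\bf Organization.}
Section \ref{sec:back} defines the degree $k$ and the cost measures. Section \ref{sec:main}
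gives the algorithm and states the theorems, which are proved in Sections
\ref{sec:upper}--\ref{sec:entries}.

\section{Background}\label{sec:back}

\subsection{Polynomial Approximation}

Let $\delta\in(0,1/2)$. A symmetric matrix $B$ is \emph{admissible} if its eigenvalues lie
in $[\delta,1-\delta]$. Then $X=(I-2B)/(1-2\delta)$ has spectral norm $\|X\|\le1$. With
$T_j$ the Chebyshev polynomials, we have the classical expansion
\begin{equation}\label{eq:series}
\log x=-\log(2+2K^{-2})-\sum_{j\ge1}\frac{2}{jK^{j}}\,T_j\Big(\frac{1-2x}{1-2\delta}\Big),
\qquad K=\frac{\sqrt{1-\delta}+\sqrt\delta}{\sqrt{1-\delta}-\sqrt\delta}.
\end{equation}

We treat both error criteria of \cite{hms} at once. Put $h(x)=|\log x|$ for multiplicative
error and $h(x)=1$ for additive error. A number $\Gamma$ is an \emph{$\eps$-estimate} for $B$ if
$|\Gamma-\log\det B|\le\eps\tr h(B)$. Define
\[
E_j=\min_{\deg P\le j}\ \max_{x\in[\delta,1-\delta]}\frac{|\log x-P(x)|}{h(x)} .
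\]
Except in Theorem \ref{thm:time}, we fix $\delta$, $\eps$ and $k\ge2$ such that
\begin{equation}\label{eq:k}
E_k<\eps<E_{k-1},
\end{equation}
and let $d\to\infty$. This covers every $\eps\in(0,E_1)$ other than the thresholds $E_j$.
Constants may depend on $\delta$ and $\eps$, and a tilde hides a fixed power of $\log d$.
By \eqref{eq:series}, $k\sim\log(1/\eps)/\log K$ as $\eps\to0$.

\begin{lemma}\label{lem:dual}
There are points $\delta<y_0<\dots<y_k<1-\delta$, probability vectors $\mu,\nu$ on them with
disjoint supports and equal moments of every order less than $k$, and constants
$\gamma\in(0,1)$ and $t$, with the following property. Call a symmetric matrix
\emph{$\mu$-like} if it is within spectral distance $\gamma$ of a symmetric matrix with
spectrum in $\{y_0,\dots,y_k\}$ in which each $y_l$ has frequency within $\gamma$ of $\mu_l$.
Define \emph{$\nu$-like} in the same way. Then both kinds of matrices are admissible.
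Every $\eps$-estimate for a $\mu$-like matrix is above $td$, and every $\eps$-estimate for a
$\nu$-like matrix is below $td$.
\end{lemma}

\begin{proof}
By the alternation theorem, the best polynomial $P$ of degree at most $k-1$ has
$\log y_l-P(y_l)=\pm(-1)^lE_{k-1}h(y_l)$ at $k+1$ points. The weights
$v_l=\prod_{l'\ne l}(y_l-y_{l'})^{-1}$ alternate in sign and annihilate polynomials of degree
less than $k$. Changing their common sign if needed,
$\sum v_l\log y_l>\eps\sum|v_l|h(y_l)$. This strict inequality survives a small move of the
points into the open interval. Let $\mu,\nu$ be the normalized positive and negative parts
of $v$. Then $\E_\mu(\log-\eps h)>\E_\nu(\log+\eps h)$. Take $t$ strictly between these
numbers. By continuity and Weyl's inequality, any small enough $\gamma$ works.
\end{proof}

\subsection{Access to the Input}

We use exact arithmetic at unit cost. A matrix is stored either \emph{by rows}, as one list
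of non-zeros per row, or as a dense \emph{array}. Besides time, we count the entries read,
the rows read, and the \emph{variables} touched, meaning the indices that occur in some
entry read. An algorithm is \emph{non-adaptive} if it chooses what to read before seeing
the input. Unless stated otherwise, it must return an $\eps$-estimate with probability $2/3$
on every admissible input, and its cost is the worst-case expected cost.

For a lower bound $\Omega(q)$, it suffices to give two input laws, $\mu$-like and $\nu$-like
with probability $1-o(1)$, under which the acceptance probabilities of any deterministic
test of cost $q$ differ by at most $0.1$. Indeed, stop an algorithm of cost $q/20$ when it
reaches cost $q$, and compare its output with $td$. By Lemma \ref{lem:dual} this test
achieves a difference of at least $0.23-o(1)$, and its coins can be fixed.

\section{Log-determinant Approximation Scheme}\label{sec:main}

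\subsection{Algorithm for Positive Definite Matrices}

A \emph{random set of rate $p$} contains each index independently with probability $p$. A
\emph{mask} of rate $p$ is the diagonal matrix equal to $1/p$ on such a set and $0$ elsewhere.

\begin{algorithm}[ht]
\caption{Masked estimate of $\tr\sum_{j\le r}a_jX^j$}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} admissible $B$, coefficients $a_0,\dots,a_r$, rate $p$, stride $s\in\{1,2\}$
\STATE {\bfseries Initialize:} draw a Rademacher vector $\mathbf z$ and a mask $D_0$;
$\mathbf v\leftarrow D_0^{1/2}\mathbf z$, $\mathbf u\leftarrow\mathbf v$, $\Gamma\leftarrow a_0d$
\FOR{$j=1$ {\bfseries to} $r$}
\STATE $\mathbf u\leftarrow X\mathbf u$ and $\Gamma\leftarrow\Gamma+a_j\mathbf v^\top\mathbf u$
\STATE if $s$ divides $j$, then $\mathbf u\leftarrow D\mathbf u$ for a fresh mask $D$
\ENDFOR
\STATE {\bfseries Output:} $\Gamma$
\end{algorithmic}
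\end{algorithm}

Masks are generated by geometric jumps, $\mathbf z$ is drawn only on the support of $D_0$, and
vectors are kept in hash tables. When $s$ divides $j$, we draw $D$ first and compute
$X\mathbf u$ only on the supports of $D$ and $D_0$. The first guarantee is uniform in all parameters.

\begin{theorem}\label{thm:time}
Let $\eps,\zeta\in(0,1)$, let $n$ be as in \eqref{eq:hms}, and let
$d\ge256\log(1/\delta)/(\eps^2\delta)$. Given an admissible $B$ stored by rows, one can compute
$\Gamma$ with
\[
\Pr\big[\,|\log\det B-\Gamma|\le\eps|\log\det B|\,\big]\ge1-\zeta
\]
in expected time $O\big(n\,d^{-1/n}\,\|B\|_0\log(2/\zeta)\big)$, with an absolute constant.
\end{theorem}

With the best polynomial in place of the Chebyshev series, the algorithm is optimal in
three senses.

\begin{theorem}\label{thm:exact}
Assume \eqref{eq:k}. Algorithm \ref{alg}, which is non-adaptive, attains the following bounds.
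\begin{itemize}
\item[(a)] It touches $O(d^{1-1/k})$ variables. Every algorithm, adaptive or not, touches
$\Omega(d^{1-1/k})$.
\item[(b)] It reads $O(d^{1-1/\lceil k/2\rceil})$ rows, in time
$O(\|B\|_0\,d^{-1/\lceil k/2\rceil})$. Every non-adaptive algorithm reads
$\Omega(d^{1-1/\lceil k/2\rceil})$ rows.
\item[(c)] On an array it takes time $O(d^{2-2/k})$. Every non-adaptive algorithm reads
$\Omega(d^{2-2/k}/\log^2d)$ entries.
\end{itemize}
\end{theorem}

\subsection{Algorithm for General Non-Singular Matrices}

Let $C$ have singular values in $[\sigma_{\min},\sigma_{\max}]$. As in \cite{hms}, dividing $C$
by $(\sigma_{\min}^2+\sigma_{\max}^2)^{1/2}$ makes $B=CC^\top$ admissible with
$\delta=\sigma_{\min}^2/(\sigma_{\min}^2+\sigma_{\max}^2)$, and $\log\det B=2\log|\det C|$.
In this setting the running time itself is optimal.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:k}. Given $C$ stored by rows with $CC^\top$ admissible, Algorithm \ref{alg}
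gives an $\eps$-estimate for $CC^\top$ in time $O(\|C\|_0\,d^{-1/k})$. Conversely, there is a
constant $b$ such that every algorithm, adaptive or not, needs time $\Omega(d^{1-1/k})$ on the
inputs with at most $b$ non-zeros in each row and column.
\end{theorem}

\subsection{Adaptive Entry Queries}

An \emph{envelope of weight $\omega$} for $B$ is an array $w$ with $w_{xy}\ge B_{xy}^2$ and
$\sum_{x,y}w_{xy}\le\omega d$. Known decay of a kernel gives an example. Every admissible matrix
has an envelope of weight $1$, so an envelope is side information and does not restrict $B$.

\begin{theorem}\label{thm:entries}
Assume \eqref{eq:k}.
\begin{itemize}
\item[(a)] Every algorithm, adaptive or not, reads $\Omega(d^{2-4/k}/\log^2d)$ entries, even if
it is given an envelope of weight $O(\log d)$.
\item[(b)] Given an envelope of weight $\omega\in[1,d]$, it suffices to read
$\widetilde O(\omega^{2/k}d^{2-4/k})$ entries.
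\end{itemize}
\end{theorem}

The hard matrices in (a) have no zero entries, so (a) also bounds the time under storage by
rows. Part (b) counts entries only, and we do not claim sublinear time for it. An envelope can
be learned by squared-entry sampling, which gives the following (Appendix \ref{app}).

\begin{corollary}\label{cor}
Suppose an algorithm may also draw $(x,y)$ with probability $B_{xy}^2/\|B\|_F^2$ at unit cost.
Then the query complexity over all admissible $B$ lies between $\widetilde\Omega(d^{2-4/k})$ and
$\widetilde O(d^{2-4/(k+2)})$.
\end{corollary}

\section{Proof of the Guarantees for Algorithm \ref{alg}}\label{sec:upper}

\subsection{Error and Cost of the Masked Estimator}

\begin{lemma}\label{lem:var}
The output of Algorithm \ref{alg} has mean $\tr\sum_ja_jX^j$ and variance at most
$3\big(\sum_{j\ge1}|a_j|\big)^2d\,p^{-\lceil r/s\rceil}$.
\end{lemma}

\begin{proof}
The coefficient of $a_j$ is $\mathbf v^\top F\mathbf v$ with $F=M_mD_{m-1}\cdots D_1M_1$. Here
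$m=\lceil j/s\rceil$, the $D_t$ are independent masks, $\|M_t\|\le1$ and $M_m\cdots M_1=X^j$. Its
mean is $\tr X^j$. Each mask multiplies the expected squared Frobenius norm by $1/p$, so
$\E\|F\|_F^2\le dp^{1-m}$. The entries of $\mathbf v$ are independent and symmetric, with second
moment $1$ and fourth moment $1/p$. Hence
\[
\operatorname{Var}(\mathbf v^\top F\mathbf v\mid F)
=(1/p-1)\sum_xF_{xx}^2+\sum_{x<y}(F_{xy}+F_{yx})^2\le(2/p)\|F\|_F^2 .
\]
Also $\tr F-\tr X^j=\sum_{t<m}\tr((D_t-I)F_t)$, where
$F_t=M_tD_{t-1}\cdots D_1M_1M_m\cdots M_{t+1}$. These terms are martingale differences, and the
$t$-th has variance at most $(1/p-1)dp^{1-t}$. So $\operatorname{Var}(\tr F)\le dp^{1-m}$ and
$\operatorname{Var}(\mathbf v^\top F\mathbf v)\le3dp^{-m}$. Now add the standard deviations over $j$.
\end{proof}

There are three implementations.
\begin{itemize}
\item \emph{$B$ by rows, $s=2$.} For odd $j$, the vector $\mathbf u$ is supported on a mask, and by
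symmetry $X\mathbf u$ is a combination of the corresponding rows. For even $j$, each required
coordinate is an inner product with a row selected by a mask. In expectation this takes
$O(rpd)$ rows and time $O(r+rp\|B\|_0)$.
\item \emph{$B$ as an array, $s=1$.} Each step uses only entries whose two indices both lie in
masks. For fixed $r$ and $pd\ge1$, this takes $O(pd)$ variables and time $O(p^2d^2)$.
\item \emph{$B=CC^\top$, $s=1$.} Form $C^\top\mathbf u$ from the rows in the support of $\mathbf u$, and
take inner products with the rows selected by the masks. The time is $O(r+rp\|C\|_0)$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:time}}

Let $L=|\log\det B|\ge\delta d$, and let $P$ be the series \eqref{eq:series} truncated at degree
$2n$. Since $1-1/K\ge\sqrt{2\delta}$, $K\ge e^{2\sqrt\delta}$ and $n\ge\delta^{-1/2}$,
\[
|\log x-P(x)|\le\frac{2K^{-2n}}{(2n+1)(1-1/K)}\le e^{-4n\sqrt\delta}\le\frac{\eps\delta}2 .
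\]
So $\tr P(B)$ is within $\eps L/2$ of $\log\det B$. Write $P(B)=\sum_ja_jX^j$. The coefficients of
$T_j$ have absolute sum at most $(1+\sqrt2)^j$, whence $(\sum_{j\ge1}|a_j|)^2\le16\cdot34^n$. By
Lemma \ref{lem:var} with $s=2$, the variance is at most $(\eps L/2)^2/8$ once
\[
p^n\ge384\cdot34^n\,(2/(\eps\delta))^2/d .
\]
As $(2/(\eps\delta))^{2/n}\le e^2$, this holds for $p=C_0d^{-1/n}$ with $C_0=384\cdot34e^2$. If
$p\le1$, run Algorithm \ref{alg} at this rate. In this case $2\le n\le\log d$, so computing the
$a_j$ in time $O(n^2)$ is within budget.

If $p>1$, compute $\mathbf z^\top P(B)\mathbf z$ by the Chebyshev recurrence. This takes time
$O(n\|B\|_0)=O(nd^{-1/n}\|B\|_0)$. Since $|P(x)|\le2|\log x|$, the variance is at most
$2\|P(B)\|_F^2\le8L\log(1/\delta)$, and this is at most $(\eps L/2)^2/8$ by the assumption on $d$.

In both cases Chebyshev's inequality gives success probability $7/8$. The median of
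$O(\log(2/\zeta))$ runs proves the theorem.\qed

\subsection{Upper Bounds in Theorems \ref{thm:exact} and \ref{thm:general}}

Let $P$ attain $E_k$. Then $|\tr P(B)-\log\det B|\le E_k\tr h(B)$, which leaves a margin of at least
$(\eps-E_k)\delta d$. By Lemma \ref{lem:var}, the rate $p=O(d^{-1/\lceil k/s\rceil})$ keeps $\Gamma$
within this margin of $\tr P(B)$ with probability $7/8$. The three implementations give all the
stated costs.\qed

\section{Proof of the Lower Bounds in Theorems \ref{thm:exact} and \ref{thm:general}}\label{sec:lower}

\subsection{Blocks that Agree on All Tests of Low Rank}

The idea is to \emph{remove} pairs of eigenvalues drawn from $\mu$ or $\nu$ from a common
spectrum. A suitable characteristic function is then a polynomial of degree less than $k$ in
each removed eigenvalue.

\begin{lemma}\label{lem:block}
Fix $\gamma'>0$. There is $c_0>0$ such that for every large integer $T$ there are $b=\Theta(T)$ and
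two orthogonally invariant laws $\mathcal D_\mu,\mathcal D_\nu$ on symmetric $b\times b$ matrices $M$,
with spectrum in $\{y_0,\dots,y_k\}$, satisfying:
\begin{itemize}
\item[(i)] except with probability $e^{-c_0T}$, the eigenvalue frequencies are within $\gamma'$ of
$\mu$ and of $\nu$, respectively;
\item[(ii)] for every symmetric $Y$ of rank less than $k$, $\tr(YM)$ has the same law under both.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and put $N_l=\lceil T(\mu_l+\nu_l+\eta)\rceil$. For an integer vector
$0\le c\le N$ with sum $T$, let $\Lambda_c$ be diagonal with $2(N_l-c_l)$ copies of each $y_l$. Its
size $b=2(\sum_lN_l-T)$ does not depend on $c$.

\emph{The two laws.} In variables $z_0,\dots,z_k$, let $\mu(z)=\sum\mu_lz_l$ and
$\nu(z)=\sum\nu_lz_l$. Then
\[
\mu(z)^T-\nu(z)^T=(\mu(z)-\nu(z))\sum_{t=0}^{T-1}\mu(z)^t\nu(z)^{T-1-t}.
\]
From the last sum delete every monomial in which some $z_l$ has exponent at least $N_l$, and
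call the result $G(z)$. By Hoeffding's inequality, the deleted coefficients add up to at most
$T(k+1)e^{-2\eta^2T}$. Define $s_c$ by
\begin{equation}\label{eq:s}
\sum_cs_cz^c=(\mu(z)-\nu(z))\,G(z).
\end{equation}
Then $s$ is supported on vectors $0\le c\le N$ with sum $T$, and $\sum_cs_c=0$. Let $s^+$ and
$s^-$ be its positive and negative parts, divided by their common mass. The polynomials
$\mu(z)^T$ and $\nu(z)^T$ share no monomial. So $s^+$ and $s^-$ are within total variation distance
$O(Te^{-2\eta^2T})$ of the multinomial laws with parameters $(T,\mu)$ and $(T,\nu)$.

Let $M=U\Lambda_cU^\top$ with $U$ Haar orthogonal. Take $c\sim s^-$ for $\mathcal D_\mu$ and
$c\sim s^+$ for $\mathcal D_\nu$. Under $s^-$, except with exponentially small probability,
$|c_l-T\nu_l|\le\eta T$ for all $l$, and then $y_l$ has frequency $\mu_l+O(k\eta)$. The other case is
symmetric. This gives (i) for small $\eta$.

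\emph{Gaussian compressions.} Let $Z$ be a $b\times(k-1)$ standard Gaussian matrix. Let $Y$ be
symmetric of size $k-1$, and put $\pi(y)=\det(I-2\mathrm iyY)$. Two rows of $Z$ with the same
eigenvalue $y$ contribute a factor $1/\pi(y)$ to the characteristic function, so
\[
\E\exp\big(\mathrm i\tr(YZ^\top\Lambda_cZ)\big)=\prod_l\pi(y_l)^{c_l-N_l}.
\]
Since $\deg\pi<k$, we have $\mu(z)=\nu(z)$ at $z_l=\pi(y_l)$, so \eqref{eq:s} vanishes there. Hence
$Z^\top\Lambda_cZ$ has the same law for $c\sim s^+$ and $c\sim s^-$.

\emph{Haar compressions.} Write $Z=VR$, where $V$ is a uniformly random orthonormal frame and
$R$ is an independent upper triangular matrix with positive diagonal. For a polynomial $\phi$ on
symmetric matrices of size $k-1$, put $\mathcal K\phi(A)=\E\phi(R^\top AR)$. Then
$\E\phi(Z^\top\Lambda_cZ)=\E\,\mathcal K\phi(V^\top\Lambda_cV)$. The entry $(R^\top AR)_{ij}$ is
$R_{ii}R_{jj}A_{ij}$ plus multiples of entries $A_{i'j'}$ with $i'+j'<i+j$. Order the monomials of
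each degree by the sum of their indices. In this basis $\mathcal K$ is triangular with positive
diagonal, so it is onto. Thus the bounded matrix $V^\top\Lambda_cV$ has the same moments, and hence
the same law, in both cases. It is distributed as the leading $(k-1)\times(k-1)$ block of $M$, and
(ii) follows by orthogonal invariance.
\end{proof}

Call a symmetric set of positions \emph{safe} if every symmetric matrix supported on it has rank
less than $k$. By (ii) and the Cram\'er--Wold theorem, the entries of $M$ on a safe set have the
same joint law under $\mathcal D_\mu$ and $\mathcal D_\nu$.

\subsection{Hiding the Blocks}

Take $\gamma'=\gamma/(2k+2)$. We may assume that $b$ divides $d$, since a known block $y_0I$ of size
less than $b$ can be appended. Draw $M_1,\dots,M_{d/b}$ independently, all from $\mathcal D_\mu$ or
all from $\mathcal D_\nu$. Let $B$ be their direct sum with the indices permuted uniformly. If $T$ is
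a large constant, the law of large numbers makes $B$ $\mu$-like, respectively $\nu$-like, with
probability $1-o(1)$.

Any $j$ given indices fall in one block with probability at most $(b/d)^{j-1}$. So for $q$ given
indices,
\begin{equation}\label{eq:birthday}
\Pr[\text{some block contains $j$ of them}]\le d\,(qb/d)^j,
\end{equation}
which is at most $0.1$ for $q=c\,d^{1-1/j}$ with a small constant $c$.

\vspace{0.05in}
\noindent{\bf Theorem \ref{thm:exact}(a).}
Reveal the position of each index in the direct sum when it is first touched. Whichever new
index the algorithm chooses, its position is uniform among the unused ones and independent of
the blocks. So the sequence of $q$ positions is uniform and independent of the blocks, and
\eqref{eq:birthday} applies with $j=k$. Condition on a sequence that meets each block at most
$k-1$ times. The transcript is then a function of one principal submatrix of size at most $k-1$
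from each block, and these are safe. So the total variation distance is at most $0.1$.

\vspace{0.05in}
\noindent{\bf Theorem \ref{thm:exact}(b).}
A symmetric matrix supported on $j-1$ rows and the same columns has rank at most $2(j-1)$. This
is less than $k$ for $j=\lceil k/2\rceil$. Apply \eqref{eq:birthday} to the fixed set of rows and
condition on the permutation.

\vspace{0.05in}
\noindent{\bf Theorem \ref{thm:exact}(c).}
The diagonal is cheap to read, so we erase it. Take $T=\lceil C\log d\rceil$ with $C$ large, and
replace every diagonal entry of $B$ by the common mean $\bar y$ of $\mu$ and $\nu$. With probability
$1-o(1)$, all blocks have frequencies as in (i), and so $|\tr M_i/b-\bar y|\le\gamma/2$. By
concentration on the sphere, with probability $1-o(1)$ all diagonal entries of every $M_i$ are
within $\gamma/2$ of $\tr M_i/b$. The modified matrix is therefore still $\mu$-like or $\nu$-like.

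Let $Q$ be the fixed graph of at most $q$ queried off-diagonal pairs, with adjacency matrix $A_Q$.
Suppose its restriction to some block is not safe. A symmetric matrix of rank $r$ has a non-zero
principal minor of size $r$. So, for some $r\ge k$, there is a permutation of $r$ indices of the
block that moves each along an edge of $Q$. There are at most $2^r$ lists of cycle lengths, and
$Q$ has $\tr A_Q^l\le(2q)^{l/2}$ closed walks of length $l\ge2$. The probability that some block is
not safe is thus at most
\[
\sum_{r\ge k}2^r(2q)^{r/2}(b/d)^{r-1}\le d\sum_{r\ge k}\big(b\sqrt{8q}/d\big)^r .
\]
This is at most $0.1$ for $q=c\,d^{2-2/k}/b^2$. Conditioning on the permutation finishes the proof.

\vspace{0.05in}
\noindent{\bf Theorem \ref{thm:general}.}
Take $T$ constant. Let $C$ be the direct sum of the matrices $M_i^{1/2}O_i$, with independent Haar
orthogonal $O_i$, and permute its rows uniformly. Then $CC^\top=B$. Almost surely each row has
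exactly $b$ non-zeros, so row lengths reveal nothing. In time $q$ an algorithm sees at most $q$
rows. The joint law of the rows of $M_i^{1/2}O_i$ in a set $S$ depends only on their Gram matrix
$(M_i)_{S,S}$. The argument for (a) now applies to the rows seen.\qed

\section{Proof of Theorem \ref{thm:entries}}\label{sec:entries}

\subsection{Derivatives of Smoothed Query Algorithms}

For a tensor $T$ of order $j$ on $\mathbb R^N$, put
$\|T\|_{(q)}^2=\max_{|Q|\le q}\sum_{a\in Q^j}T_a^2$.

\begin{lemma}\label{lem:tree}
Let $\psi:\mathbb R^N\to\{0,1\}$ be computed with $q$ adaptive coordinate queries, and let
$\Phi(y)=\E\psi(y+\xi)$ with $\xi$ standard Gaussian. If $1\le j\le q\le N$ and $N\ge2$, then for
all $y$ and all $T$ of order $j$,
\[
|\langle T,\nabla^j\Phi(y)\rangle|\le C_j(\log N)^{j/2}\|T\|_{(q)} .
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$, that exactly $q$ distinct coordinates are queried, and that $T$ is
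symmetric with $\|T\|_{(q)}=1$. Answer the $i$-th query by $\beta_i-\beta_{i-1}$, where $\beta$ is a
Brownian motion. Let $e(s)$ be the coordinate queried at step $\lceil s\rceil$; this process is
predictable. For tuples $a$ of coordinates, define
\[
Z^a_t=T_a\quad(|a|=j),\qquad Z^a_t=\int_0^tZ_s^{(a,e(s))}\,d\beta_s\quad(|a|<j).
\]
The likelihood ratio for shifting the input by $v$ is the stochastic exponential of
$\int v_{e(s)}d\beta_s$. When $T=v^{\otimes j}$, its term of degree $j$ in $v$ is $Z_q^\emptyset$.
Such tensors span the symmetric tensors, so in general
$\langle T,\nabla^j\Phi(0)\rangle=j!\,\E[\psi Z_q^\emptyset]$.

Let $V^a$ be the quadratic variation of $Z^a$, for $|a|<j$. All entries of $T$ are at most $1$ in
absolute value. Bounding the squared integrand by its sum over all $N$ values of $e(s)$,
It\^o's isometry gives $\E(Z_t^a)^2=\E V_t^a\le N^{2j}$. There are at most $N^j$ such tuples, so
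$V^a_q\le N^{5j}$ for all of them except with probability $N^{-2j}$.

The exponential martingale inequality gives
$\Pr[\exists t:V_t^a\le v,\ (Z_t^a)^2\ge2v\ell]\le2e^{-\ell}$. Apply it with
$\ell=C'_j\log N$ to all $a$ and all $v=2^iN^{-j}\le2N^{5j}$, $i\ge0$. Outside an event of total
probability $2N^{-2j}$, we get for all $a$ with $|a|<j$
\[
\sup_t(Z_t^a)^2\le4\ell\,(V_q^a+N^{-j})
\le4\ell\Big(\sum_{e\in Q}\sup_t(Z_t^{(a,e)})^2+N^{-j}\Big),
\]
where $Q$ is the set of coordinates actually queried. The same $Q$ occurs at every level, so
iterating gives $(Z_q^\emptyset)^2\le(4\ell)^j(\sum_{a\in Q^j}T_a^2+1)\le2(4\ell)^j$. By
Cauchy--Schwarz, the exceptional event contributes at most $\sqrt2$ to $\E|Z_q^\emptyset|$.
\end{proof}

\subsection{Proof of Part (a)}

The claim is trivial for $k=2$. Let $k\ge3$ and $q=\lfloor c\,d^{2-4/k}/\log^2d\rfloor$ with $c\le1$.
Implied constants below do not depend on $c$. Fix a deterministic test $\psi$ with $q$ queries.

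\vspace{0.05in}
\noindent{\bf The inputs.}
Put $m=\lceil\gamma d/2\rceil$ and $\eta=\gamma/4$, and let
\[
B=y_0I+\sum_{i=1}^{d-m+1}(\lambda_i-y_0)\,\chi_i\,u_iu_i^\top+W .
\]
The $u_i$ are columns of a Haar orthogonal matrix $U$. The $\lambda_i$ are all drawn from $\mu$ or
all from $\nu$, and $m\chi_i$ is chi-squared with $m$ degrees of freedom. The symmetric matrix $W$
has centered Gaussian entries, of variance $\eta^2/d$ off the diagonal and $\eta^2/\sqrt d$ on it.
All these variables are independent. With probability $1-o(1)$ we have $\|W\|\le3\eta$ and
$\max_i|\chi_i-1|=o(1)$, and $B$ is $\mu$-like or $\nu$-like.

Given one row of $U$, another is uniform on the unit sphere orthogonal to it. Hence for any
diagonal $\Lambda$ with $\|\Lambda\|\le2$, except with probability $d^{-2}$,
\begin{equation}\label{eq:flat}
\max_{x\ne y}\,(U\Lambda U^\top)_{xy}^2=O(\log d/d).
\end{equation}
So with probability $1-o(1)$, $B$ has the fixed envelope $w_{xx}=1$, $w_{xy}=O(\log d/d)$.

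\vspace{0.05in}
\noindent{\bf Replacing one eigenvalue.}
Change the laws of the $\lambda_i$ from $\mu$ to $\nu$ one at a time. At step $i$, condition on
$(\lambda_{i'},\chi_{i'},u_{i'})$ for the other $d-m$ terms of the sum. Let $\Pi$ be the rank-$m$
projector onto the orthogonal complement of those $u_{i'}$. We may assume that $\Pi$ satisfies
\eqref{eq:flat}, at a cost of $d^{-2}$ per step. Conditionally, $g=\sqrt{m\chi_i}\,u_i$ has law
$N(0,\Pi)$, and
\[
B=B_0+\theta gg^\top+W,\qquad\theta=(\lambda_i-y_0)/m\in[0,1/m],
\]
with $B_0$ fixed. Put $\Phi(Y)=\E\psi(B_0+Y+W)$, which is smooth with bounded derivatives, and
$\Psi(\theta)=\E\Phi(\theta gg^\top)$. We will show that
\begin{equation}\label{eq:deriv}
\sup_{0\le\theta\le1/m}|\Psi^{(k)}(\theta)|=O(R^k),\qquad R=q^{1/4}\sqrt{d\log d}.
\end{equation}
Note that $R/m=O(c^{1/4}d^{-1/k})$. By Taylor's theorem and the matching moments, each step then
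changes the acceptance probability by $O(c^{k/4}/d+d^{-2})$. The total is below $0.1$ for small $c$,
which proves (a).

\vspace{0.05in}
\noindent{\bf Paths and cycles.}
Let $\partial$ be the symmetric matrix of commuting operators $\partial_{xx}=\partial/\partial Y_{xx}$
and $\partial_{xy}=\frac12\partial/\partial Y_{xy}$, so that $\tr(H\partial)$ is the derivative in
direction $H$. For $j\ge1$ define
\[
\mathsf P_j=g^\top(\Pi\partial\Pi)^jg,\qquad\mathsf C_j=\tr(\Pi\partial\Pi)^j,
\]
where $g$ is treated as a constant coefficient. For a product $\mathsf F$ of these operators, write
$[\mathsf F]=\E(\mathsf F\Phi)(\theta gg^\top)$. Then $\Psi^{(k)}(\theta)=[\mathsf P_1^k]$. We claim that
\begin{equation}\label{eq:word}
|[\mathsf F]|=O(d^sR^j)\quad\text{if $\mathsf F$ has fixed order $j$ and $s$ factors of type $\mathsf P$.}
\end{equation}

To see this, rescale each entry so that its noise has variance $1$. This multiplies the squared
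coefficient of each derivative by at most $d/\eta^2$. Fix a set $Q$ of $q$ entries, with symmetric
$0/1$ matrix $A_Q$, so that $\|A_Q\|_F^2\le2q$. Let $S=(\Pi_{xy}^2)$. Its row sums are at most $1$, so
$\|S\|\le1$. Let $\bar g=(g_x^2)$. Before rescaling, the squared coefficients supported on $Q$ sum
to at most
\begin{align*}
\tr(A_QS)^j&\le(2q)^{j/2}&&\text{for $\mathsf C_j$, $j\ge2$},\\
\bar g^\top A_Q(SA_Q)^{j-1}\bar g&\le\|g\|^4(2q)^{j/2}&&\text{for $\mathsf P_j$, $j\ge1$}.
\end{align*}
After rescaling these sums are $O((d\sqrt q)^j)$ and $O(\|g\|^4(d\sqrt q)^j)$. For $\mathsf C_1$,
\eqref{eq:flat} and the larger diagonal noise give a rescaled sum of
$O(q\log d+\min(q,d)\sqrt d)=O(d\sqrt q)$. These sums multiply over the factors of $\mathsf F$.
Lemma \ref{lem:tree}, applied for each fixed $g$, gives
$|(\mathsf F\Phi)(\theta gg^\top)|=O(\|g\|^{2s}R^j)$, and \eqref{eq:word} follows.

Next, the gradient of $\Phi(\theta gg^\top)$ in $g$ is $2\theta(\partial g)\Phi$. For any product
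$\mathsf G$ of factors of type $\mathsf C$, Gaussian integration by parts therefore gives
\[
\Big[\mathsf P_j\prod_t\mathsf P_{j_t}\,\mathsf G\Big]
=\Big[\mathsf C_j\prod_t\mathsf P_{j_t}\,\mathsf G\Big]
+2\sum_t\Big[\mathsf P_{j+j_t}\prod_{t'\ne t}\mathsf P_{j_{t'}}\,\mathsf G\Big]
+2\theta\Big[\mathsf P_{j+1}\prod_t\mathsf P_{j_t}\,\mathsf G\Big].
\]
Each new term has either one path fewer, or one order more and a factor $\theta$. Start from
$[\mathsf P_1^k]$, and expand every term that contains a path and has order below $k+k^2$. We end
with $O(1)$ terms, each a constant times $\theta^{j-k}[\mathsf F]$ with $\mathsf F$ of order $j\ge k$.
By \eqref{eq:word}, a term with no path is $O(R^k(R/m)^{j-k})=O(R^k)$. Any other term has order
$k+k^2$ and at most $k$ paths, so it is $O(d^kR^k(R/m)^{k^2})=O(R^k)$. This proves
\eqref{eq:deriv}.\qed

\subsection{Proof of Part (b)}

We estimate $\tr X^a$ by $\tr(D_1X\cdots D_aX)$. Large entries of the powers of $X$ can make this
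very noisy, so we estimate those entries recursively and subtract their effect.

From the given envelope we obtain known numbers $w_{xy}\ge\max(X_{xy}^2,\omega/d)$ with sum
$O(\omega d)$. Let $p\in[1/d,1]$ be a power of $2$. For $\alpha,\beta\in[p,1]$ put
\[
\tau_a(\alpha,\beta)^2=\omega\,\alpha\beta\,p^{-a-1}/d .
\]
Call a random $d\times d$ matrix \emph{$(\alpha,\beta)$-cheap} if its submatrix on $S\times S'$ can be
computed from $\widetilde O(p^2d^2)$ entries of $X$ in expectation. Here $S,S'$ are random sets of
rates $\alpha,\beta$, independent of each other and of the matrix.

\begin{lemma}\label{lem:power}
For $1\le a\le k$ and $\alpha,\beta\in[p,1]$, there is an $(\alpha,\beta)$-cheap matrix $G$ with
$\E(G-X^a)_{xy}^2=\widetilde O(\tau_a(\alpha,\beta)^2)$ for all $x,y$. Moreover, there is an
$(\alpha,\beta)$-cheap matrix $H$ with entries in $[-1,1]$ such that, except with probability $d^{-10k}$,
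\begin{equation}\label{eq:shrunk}
|H_{xy}|\le|(X^a)_{xy}|\quad\text{and}\quad|(H-X^a)_{xy}|=\widetilde O(\tau_a(\alpha,\beta))
\qquad\text{for all }x,y.
\end{equation}
\end{lemma}

\begin{proof}
The second claim follows from the first. If $\tau^2$ bounds the mean square errors of $G$, take the
entrywise median of $O(\log d)$ copies, move each entry towards zero by $2\tau$ (stopping at zero),
and clip to $[-1,1]$. We prove the first claim by induction on $a$.

For $a=1$, keep each entry independently with probability
$\pi_{xy}=\min(1,w_{xy}/\tau_1(\alpha,\beta)^2)$ and divide it by $\pi_{xy}$. This is unbiased, with
variance at most $\tau_1(\alpha,\beta)^2$. The expected cost is
$\alpha\beta\sum\pi_{xy}=O(p^2d^2)$. Also $\pi_{xy}\ge p^2/(\alpha\beta)$, so each column has expected
squared norm at most $\alpha\beta/p^2$.

For $a\ge2$, let $D_1,\dots,D_{a-1}$ be independent masks of rate $p$, and put
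$F=XD_1X\cdots D_{a-1}X$. Obtain $\widehat F$ by replacing the first and last factors $X$ with
independent base-case estimates for the rates $(\alpha,p)$ and $(p,\beta)$. Then $\widehat F$ is
$(\alpha,\beta)$-cheap. Making the two replacements in turn gives
\[
\E(\widehat F-F)_{xy}^2\le\tau_1(\alpha,p)^2\,p^{1-a}\,\frac\beta p+\tau_1(p,\beta)^2\,p^{1-a}
\le2\tau_a(\alpha,\beta)^2 .
\]

Generate each $D_t$ by repeatedly discarding indices with probability $1/2$. Then $D_t-I$ is a sum
of $\log_2(1/p)$ differences of successive masks. Each difference is supported on a random set of
some rate $\alpha'\ge p$, and has independent centered diagonal entries of variance $1/\alpha'$. So
$F-X^a$ is a sum of $\widetilde O(1)$ terms
\[
X^{a_0}\Delta_1X^{a_1}\cdots\Delta_jX^{a_j},\qquad j\ge1,\quad a_s\ge1,\quad\textstyle\sum_sa_s=a.
\]
In each term, the $\Delta_s$ are independent differences, of rates $\alpha_s$. Put $\alpha_0=\alpha$ and
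$\alpha_{j+1}=\beta$. By induction, take $H_s$ as in \eqref{eq:shrunk} for the power $a_s$ and the rates
$(\alpha_s,\alpha_{s+1})$, independently of the masks. Let $G$ be $\widehat F$ minus the sum, over all
terms, of $H_0\Delta_1H_1\cdots\Delta_jH_j$. Each $H_s$ is needed only between independent sets of
rates $\alpha_s$ and $\alpha_{s+1}$, so $G$ is $(\alpha,\beta)$-cheap.

Fix one term and condition on its $H_s$. With $x_0=x$ and $x_{j+1}=y$, the $(x,y)$ entry of the term
minus its correction has second moment
\begin{equation}\label{eq:resid}
\frac1{\alpha_1\cdots\alpha_j}\sum_{x_1,\dots,x_j}
\Big(\prod_s(X^{a_s})_{x_sx_{s+1}}-\prod_s(H_s)_{x_sx_{s+1}}\Big)^2 .
\end{equation}
This is always at most $4d^{2k}$, so the event that \eqref{eq:shrunk} fails is negligible. Otherwise,
by telescoping, the squared difference is at most
\[
\widetilde O(1)\sum_s\tau_{a_s}(\alpha_s,\alpha_{s+1})^2\prod_{s'\ne s}(X^{a_{s'}})_{x_{s'}x_{s'+1}}^2 .
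\]
The last product splits into a path starting at $x$ and a path ending at $y$. Rows and columns of
powers of $X$ have norm at most $1$, so its sum over $x_1,\dots,x_j$ is at most $1$. Finally,
$\alpha_s\alpha_{s+1}/(\alpha_1\cdots\alpha_j)\le\alpha\beta p^{-j}$ and $a_s+j\le a$. So
\eqref{eq:resid} is $\widetilde O(\tau_a(\alpha,\beta)^2)$. Summing over the $\widetilde O(1)$ terms
completes the induction.
\end{proof}

Now let $1\le a\le k$. Computing $\tr(D_1X\cdots D_aX)$ takes $O(p^2d^2)$ entries in expectation. As
above, its error is a sum of $\widetilde O(1)$ terms $\tr(\Delta_1X^{a_1}\cdots\Delta_jX^{a_j})$. A term
with $j=1$ has second moment at most $d/p$. For $j\ge2$, subtract $\tr(\Delta_1H_1\cdots\Delta_jH_j)$,
with $H_s$ from Lemma \ref{lem:power} and indices taken cyclically.

Repeat the bound on \eqref{eq:resid}. Removing one factor from the cycle leaves a path with free
ends, whose sum is at most $d$. The second moment is therefore at most
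\[
\widetilde O(1)\sum_s\frac{d\,\tau_{a_s}(\alpha_s,\alpha_{s+1})^2}{\alpha_1\cdots\alpha_j}
\le\widetilde O(1)\sum_s\omega\,p^{-a_s-1-(j-2)}=\widetilde O(\omega p^{-a}),
\]
since $a_s+j-1\le a$. Thus each $\tr X^a$ is estimated with mean square error
$\widetilde O(\omega p^{-k}+d/p)$. Take $p$ to be $(\omega/d^2)^{1/k}$ times a large power of $\log d$,
rounded to a power of $2$. The mean square errors are then $o(d^2)$, so the polynomial attaining
$E_k$ gives an $\eps$-estimate with probability $1-o(1)$. The number of entries read is
$\widetilde O(p^2d^2)=\widetilde O(\omega^{2/k}d^{2-4/k})$.\qed

\section{Conclusion}

For fixed accuracy and condition number, the approximation degree $k$ of the logarithm
determines how much of a matrix must be read. We found the exact exponent for variables, for
non-adaptive rows and entries, for the running time on general sparse matrices, and for adaptive
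entry queries with an envelope. We have not determined it for adaptive entry queries without side
information, where it lies in $[2-4/k,\,2-2/k]$. The threshold accuracies $\eps=E_j$, and lower
bounds when $k$ grows with $d$, are also left open.

\appendix
\section{Proof of Corollary \ref{cor}}\label{app}

Put $\omega=d^{4/(k+2)}$. Draw $\lceil6d^2\log d/\omega\rceil$ samples and read the sampled entries.
Since $\|B\|_F^2\le d$, with probability at least $1-1/d$ every entry with $B_{xy}^2\ge\omega/(2d)$ is
found. Set $w_{xy}=B_{xy}^2$ on the entries found and $w_{xy}=\omega/(2d)$ elsewhere. This is an
envelope of weight $1+\omega/2\le\omega$. Theorem \ref{thm:entries}(b) then uses
$\widetilde O(\omega^{2/k}d^{2-4/k})=\widetilde O(d^{2-4/(k+2)})$ further entries.

For the lower bound, suppose an envelope of weight $O(\log d)$ is given. Propose $(x,y)$ with
probability proportional to $w_{xy}$, read the entry, and accept with probability
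$B_{xy}^2/w_{xy}$. Since $\|B\|_F^2\ge\delta^2d$, this produces an exact sample from $O(\log d)$
entries in expectation. Theorem \ref{thm:entries}(a) now gives $\Omega(d^{2-4/k}/\log^3d)$.\qed

\end{document}
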